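\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\title{Counting primitive sets by periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Angelo's theorem, conjectured by Cameron and Erd\H os, that the $n$-th root of the number of primitive subsets of $\{1,\dots,n\}$ converges. Up to a factor $2^{\varepsilon n}$, this number agrees with a sequence whose consecutive quotients are exactly periodic. No infinite series or product is needed, and no estimate for smooth numbers.
\end{abstract}

A set of positive integers is \emph{primitive} if none of its members divides a different member. Write $f(n)$ for the number of primitive subsets of $[n]=\{1,\dots,n\}$. Cameron and Erd\H os [2] conjectured that $f$ has an exponential growth rate, and Angelo [1] proved it. Liu, Pach and Palincza [5] and McNew [6] later gave effective versions. All three arguments express the rate through infinite products whose tails have to be controlled. Here that analysis is replaced by an identity.

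\paragraph{Theorem:} The sequence $f(n)^{1/n}$ converges as $n\to\infty$.

\paragraph{Proof:} Let $k\ge2$ be an integer. Call a positive integer \emph{regular} if it is divisible by none of $2^k,3^k,\dots,k^k$. Call a set \emph{good} if its elements are regular and no ratio of two of them lies in $\{2,\dots,k\}$. Let $g_k(n)$ be the number of good subsets of $[n]$, so that $g_k(0)=1$, and put $L=(k!)^k$. The theorem follows from two statements.

\medskip
Part 1: If $g_k(n)^{1/n}$ converges for every $k\ge 2$, then so does $f(n)^{1/n}$.

\smallskip
Part 2: The quotient $g_k(n)/g_k(n-1)$ depends only on $n$ modulo $L$. Consequently $g_k(n)^{1/n}$ converges to $g_k(L)^{1/L}$.

\paragraph{Proof of part 1:}
Delete from a good subset of $[n]$ its elements up to $n/k$. All remaining ratios are less than $k$, so the result is primitive. There are at most $2^{n/k}$ possibilities for the deleted part, so $g_k(n)\le 2^{n/k}f(n)$.

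In the other direction, deleting the irregular elements of a primitive set leaves a good set. The number of irregular integers in $[n]$ is at most $\sum_{j=2}^k n/j^k\le kn/2^k$, so $f(n)\le 2^{kn/2^k}g_k(n)$.

With $\beta_k=\lim_{n\to\infty} g_k(n)^{1/n}\in[1,2]$, these two bounds give
\begin{equation}\label{sandwich}
2^{-1/k}\beta_k\le\liminf_{n\to\infty} f(n)^{1/n}\le\limsup_{n\to\infty} f(n)^{1/n}\le 2^{k/2^k}\beta_k .
\end{equation}
The ratio of the outer terms tends to $1$ as $k\to\infty$, so the inner terms are equal.

\paragraph{Proof of part 2:}
Let $S$ be the set of positive integers with no prime factor above $k$, and let $P(x)$ be the number of good subsets of $S\cap[1,x]$. The classes $RS=\{Ra:a\in S\}$, with $R$ coprime to $k!$, partition the positive integers. Two integers with ratio in $\{2,\dots,k\}$ lie in the same class, so a good set is obtained by choosing a good subset of each class independently. Multiplication by $R$ affects neither ratios nor regularity, so $RS\cap[n]$ has $P(n/R)$ good subsets.

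Now write $n=aR$ with $a\in S$ and $R$ coprime to $k!$. In passing from $[n-1]$ to $[n]$, only the class $RS$ gains an element, and its number of good subsets goes from $P(a-1)$ to $P(a)$. Hence
\[
\frac{g_k(n)}{g_k(n-1)}=\frac{P(a)}{P(a-1)} .
\]
If $n$ is irregular, it belongs to no good set and this quotient is $1$. If $n$ is regular, each prime $p\le k$ has exponent less than $k$ in $n$, so $a$ divides $L$ and therefore $a=\gcd(n,L)$. Both $\gcd(n,L)$ and the regularity of $n$ depend only on $n$ modulo $L$, since $2^k,\dots,k^k$ all divide $L$. So the quotient has period $L$.

Multiplying consecutive quotients, we get
\[
g_k(qL+r)=g_k(L)^q\,g_k(r)\qquad(q\ge0,\ 0\le r<L).
\]
Since $1\le g_k(r)\le 2^L$, it follows that $g_k(n)^{1/n}\to g_k(L)^{1/L}$. This proves the theorem. \hfill$\Box$

\bigskip

For example, when $k=2$ we have $L=4$, the quotients run through $2,\frac32,2,1$ repeatedly, and $\beta_2=6^{1/4}$. In general, \eqref{sandwich} locates $\alpha=\lim f(n)^{1/n}$ to any prescribed accuracy in terms of the single finite count $g_k(L)$. The computability of $\alpha$ was already known, and [5] and [6] together give $1.572939<\alpha<1.574445$. We do not improve these bounds, nor do we recover the strong error term of [6].

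Several ingredients above come from earlier work. The two-part plan, the deletion of the elements up to $n/k$ and the factorization over the classes $RS$ are taken from Angelo [1]. For extremal problems, the use of these classes and of increments along $S$ goes back at least to Graham, Witsenhausen and Spencer [4]. Telescoping quotients were applied to primitive sets by McNew [6], whose proof works downward from $n$. He also considers $f(n)/f(n-1)$, in connection with a conjectural upper bound. Davis [3] applies McNew's theorem to other forbidden divisibility patterns.

What we add is the removal of the irregular integers. Discarding multiples of high powers is a familiar device, but we have not seen it used to make this count exactly periodic. It costs one union bound, and it replaces all the analysis in the second part of [1]: the estimate for $|S\cap[1,x]|$, the separate treatment of $R\le\sqrt n$, the count of integers coprime to $k!$ in intervals with its accumulated errors, and the convergence of an infinite product. The corresponding tail estimates in [5] and [6] are likewise not needed.

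\paragraph{References}
\begin{itemize}
\item[{[1]}] Angelo, R. \textit{A Cameron and Erd\H os conjecture on counting primitive sets}, Integers 18 (2018); arXiv:1711.08107.
\item[{[2]}] Cameron, P.J.; Erd\H os, P. \textit{On the number of sets of integers with various properties}, Number theory (Banff, AB, 1988), 61--79, de Gruyter, Berlin, 1990.
\item[{[3]}] Davis, D. \textit{Forbidden subgraphs in divisor graphs and an Erd\H os divisibility problem}, arXiv:2604.17613, 2026.
\item[{[4]}] Graham, R.L.; Witsenhausen, H.S.; Spencer, J.H. \textit{On extremal density theorems for linear forms}, Number theory and algebra, 103--109, Academic Press, New York, 1977.
\item[{[5]}] Liu, H.; Pach, P.P.; Palincza, R. \textit{The number of maximum primitive sets of integers}, Combin. Probab. Comput. 30 (2021); arXiv:1805.06341.
\item[{[6]}] McNew, N. \textit{Counting primitive subsets and other statistics of the divisor graph of $\{1,2,\dots,n\}$}, European J. Combin. 92 (2021); arXiv:1808.04923.
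\end{itemize}

\end{document}
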